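\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
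\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bomega}{{\boldsymbol{\omega}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Local optima and critical tuples of real and complex tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Friedland--Ottaviani number $E$ counts the singular vector tuples of a general tensor, and is the standard algebraic measure of the difficulty of rank-one approximation. We compare it with the worst case of the optimization problem itself, in every partially symmetric format. A real tensor can have $E/C^M$ strict local optima, where $C$ is an absolute constant and $M$ is the dimension of the Segre--Veronese variety. For complex tensors with the Hermitian norm, the largest number of nondegenerate critical points is governed by $E^2$. For binary tensors of order $k$, where $E=k!$, the two maxima are $(k!)^{1-o(1)}$ and $(k!)^{2-o(1)}$.
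\end{abstract}

\maketitle

\section{Introduction}

Best rank-one approximations of a real tensor are found among its singular vector tuples \cite{Lim}. The definitions we need are collected in \S\ref{sec: preliminaries}.

This article is about the worst case of rank-one approximation. How many local optima can a real tensor have? How many critical points can a complex tensor have?

The usual measure of the complexity of this problem is the {\em ED degree} \cite{DHOST} of the Segre--Veronese variety. Consider tensors in $S^{\omega_1}V_1\otimes\cdots\otimes S^{\omega_k}V_k$, where $n_i=\dim(V_i)\ge2$, and set
\[
d\coloneqq\sum_{i=1}^k\omega_i\ge 2\,,\qquad M\coloneqq\sum_{i=1}^k(n_i-1)\,.
\]
Thus $d$ is the order of the tensors and $M$ is the dimension of the Segre--Veronese variety. By a theorem of Friedland and Ottaviani \cite[Theorem 12]{FO}, a general tensor has $E=E(\nn,\bomega)$ complex singular vector tuples, where $E$ is the coefficient of $\prod_i t_i^{n_i-1}$ in
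\begin{equation}\label{eq: FO}
\prod_{i=1}^k\frac{\widehat{t_i}^{\,n_i}-t_i^{n_i}}{\widehat{t_i}-t_i}\,,\qquad \widehat{t_i}\coloneqq\Big(\sum_{j=1}^k\omega_jt_j\Big)-t_i\,.
\end{equation}
Generating functions and asymptotics for these numbers appear in \cite{EZ,Pan}. Our starting point is the work of Shahidi, Sodomaco and Ventura \cite{SSV}, who extended both to partially symmetric tensors and to the degrees of their Kalman varieties.

The number $E$ answers neither of the two questions above. Over $\RR$, it does not distinguish local optima from saddle points or from nonreal solutions. All eigenvectors of a real symmetric tensor can be real \cite{Koz}, as conjectured in \cite{ASS}, and sums of squares give symmetric tensors with many local optima. Multilinear forms, however, contain no squares, and random ones have comparatively few critical points. In the binary format $2^{\times k}$ one has $E=k!$, while the formula of Draisma and Horobe\c{t} \cite{DH} shows that a Gaussian tensor has on average at most $e^{O(k)}\sqrt{k!}$ real critical tuples, saddle points included.

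Over $\CC$, the number $E$ refers to a bilinear form, whereas approximation takes place in the Hermitian norm. The Hermitian problem is the one that defines the geometric measure of entanglement \cite{WG}. Its critical equations involve complex conjugation, and the number of solutions depends on the tensor. It has been studied through U-eigenvalues, for which Ni, Qi and Bai gave an upper bound \cite{NQB}, through the Hermitian distance degree \cite{Fur,Ken}, and on average \cite{DSZ,DM}. The known results in small dimension suggest an answer comparable to $E$. For binary forms the count is linear in $d$, by the theorem of Khavinson and Neumann \cite{KN}. For ternary forms, where $E=d^2-d+1$, its average is asymptotic to $\frac{59}{27}d^2$ \cite{DSZ}.

Let $L=L(\nn,\bomega)$ be the largest number of nondegenerate local optima of a real tensor. Let $H=H(\nn,\bomega)$ be the largest number of nondegenerate critical tuples of a complex tensor with respect to the Hermitian norm (Definition \ref{def: critical}). Our first result says that local optima alone account for the ED degree, up to a single exponential factor.

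\begin{Theorem}\label{thm: real}
In every format,
\[
6000^{-M}E\le L\le E\,.
\]
If $\bomega=(1,\ldots,1)$ and $n_1\ge\cdots\ge n_k$, then also $L\ge\prod_{j=2}^k\lfloor j/2\rfloor^{n_j-1}$.
\end{Theorem}

Our second result says that the Hermitian problem is governed by the square of the ED degree.

\begin{Theorem}\label{thm: complex}
Let $\lambda\coloneqq\min\{M,\log_2d\}$. In every format,
\[
\frac{E^2}{d\,(13\lambda)^{8M}}\le H\le 12000^{2M}E^2\,.
\]
\end{Theorem}

The constants are not optimized. The lower bounds are meant for tensors of large order, and say nothing, for instance, about $n\times n\times n$ tensors. As the order grows, the error factors become negligible on the logarithmic scale. Our third result records this in three regimes.

\begin{Theorem}\label{thm: asymptotics}
\leavevmode
\begin{enumerate}
\item[$(i)$] In the hypercubical format $n_1=\cdots=n_k=n$, $\omega_1=\cdots=\omega_k=\omega$, uniformly in the remaining parameters,
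\[
L=E^{1-o(1)}\quad\text{as } d\to\infty\,,\qquad H=E^{2-o(1)}\quad\text{as } \min\{d,M\}\to\infty\,.
\]
In particular, both estimates hold as $k\to\infty$, uniformly in $n$ and $\omega$.
\item[$(ii)$] In the binary format $2^{\times k}$,
\[
\frac{(k-1)!}{2^{k-1}}\le L\le k!\,,\qquad \log H=2\log k!+O(k\log\log k)\,.
\]
\item[$(iii)$] For symmetric tensors of order $d$ on $\CC^n$ with $n\ge3$,
\[
\Big\lfloor\frac{d}{n-1}\Big\rfloor^{2n-3}\le H\le(2d)^{2n-2}\,.
\]
\end{enumerate}
\end{Theorem}

By $(iii)$, the estimate $H=O(E)$ for binary forms fails as soon as $n\ge3$.

Both lower bounds come from the fact that multi-affine polynomials restrict to arbitrary polynomials of high degree on suitable linear subspaces (Lemma \ref{lem: interpolation}). For binary tensors this is a familiar property of products of general linear forms; see for instance \cite{GHM}. Using a whole flag of such subspaces, we obtain a degeneration in which the $j$-th factor acquires degree $j$ (Theorem \ref{thm: degeneration}). The degrees $1,2,\ldots,k$ were suggested by the infinitesimal Newton--Okounkov body of a product of curves, computed by Fulger and Lozovanu \cite{FL}. Over $\RR$ we combine the degeneration with systems of products of affine forms, as used for Nash equilibria in \cite{MM}. Over $\CC$ we confine the critical points to a monomial curve of very high degree, and on that curve we use a gradient version of Wilmshurst's harmonic polynomials with many zeros \cite{Wil}.

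In \S\ref{sec: complex optima} we apply the degeneration to local optima of complex tensors, and state what remains open.

\section{Critical tuples of tensors}\label{sec: preliminaries}

\begin{notation}
The field $\FF$ is $\RR$ or $\CC$, and $|\cdot|$ is the standard Euclidean or Hermitian norm. A dot denotes the standard bilinear product. We write $[k]=\{1,\ldots,k\}$, $\one=(1,\ldots,1)$ and $m_i=n_i-1$, and we set
\[
\Delta\coloneqq\prod_{i=1}^k\Big(\frac{M\omega_i}{m_i}\Big)^{m_i}\,.
\]
Logarithms without a subscript are natural. A critical point of a real function is {\em nondegenerate} if the real Hessian is invertible there.
\end{notation}

We regard a tensor $T$ as a polynomial over $\FF$ which is homogeneous of degree $\omega_i\ge1$ in $\vv_i\in\FF^{n_i}$, for each $i\in[k]$. On $\PP\coloneqq\prod_i\PP(\FF^{n_i})$ consider the function
\[
g_T(\vv_1,\ldots,\vv_k)\coloneqq\frac{|T(\vv_1,\ldots,\vv_k)|^2}{\prod_i|\vv_i|^{2\omega_i}}\,.
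\]
In the Frobenius norm, the squared distance from $T$ to the line spanned by $\overline{\vv}_1^{\,\omega_1}\otimes\cdots\otimes\overline{\vv}_k^{\,\omega_k}$ is $\|T\|^2-g_T$. Hence rank-one approximation amounts to maximizing $g_T$.

\begin{Definition}\label{def: critical}
A {\em critical tuple} of $T$ is a critical point of $g_T$ at which $g_T>0$. It is a {\em local optimum} if it is a local maximum of $g_T$. We let $L(\nn,\bomega)$ be the supremum of the number of nondegenerate local optima of a tensor for $\FF=\RR$, and $H(\nn,\bomega)$ the supremum of the number of nondegenerate critical tuples for $\FF=\CC$.
\end{Definition}

At a critical tuple, the gradient $\nabla_iT$ is proportional to $\overline{\vv}_i$ for all $i$. Thus real critical tuples are singular vector tuples in the sense of \cite{FO,SSV}. We shall use the following standard facts repeatedly.

\begin{Lemma}\label{lem: perturbation}
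All functions below are smooth and real valued.
\begin{enumerate}
\item[$(i)$] Let $\Psi_s\to\Psi$ in $C^2$ near a nondegenerate critical point $P$ of $\Psi$, as $s\to0$. For small $s$, the function $\Psi_s$ has a nondegenerate critical point of the same index, which tends to $P$.
\item[$(ii)$] Let $Z$ be a submanifold consisting of critical points of $\Psi_0$, along which the Hessian of $\Psi_0$ is nondegenerate in the normal directions. Let $P$ be a nondegenerate critical point of $\Psi_1|_Z$. For small $\varepsilon>0$, the function $\Psi_0+\varepsilon\Psi_1$ has a nondegenerate critical point, which tends to $P$. Its index is the sum of the normal index of $\Psi_0$ and the index of $\Psi_1|_Z$ at $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part $(i)$ follows from the inverse function theorem. For $(ii)$, take local coordinates $(u,v)$ with $Z=\{v=0\}$, and assume $\Psi_0|_Z=0$. The equation $\partial_v(\Psi_0+\varepsilon\Psi_1)=0$ has a smooth solution $v(u,\varepsilon)$ with $v(u,0)=0$. After substituting it, our function becomes $\varepsilon\Psi_1(u,0)+O(\varepsilon^2)$ in $C^2$, and we divide by $\varepsilon$ and apply $(i)$. At the resulting point, the full Hessian is congruent to the direct sum of the Hessian in $v$ and the Hessian of this reduced function.
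\end{proof}

\begin{Proposition}\label{prop: upper}
We have $L\le E\le\Delta$ and $H\le4^M\Delta^2$.
\end{Proposition}

\begin{proof}
Any finite set of nondegenerate critical tuples persists on an open set of real tensors. This open set is Zariski dense, so it contains a tensor with exactly $E$ complex singular vector tuples. Hence $L\le E$.

If a polynomial $P$ has nonnegative coefficients, then its coefficient of $\prod_it_i^{m_i}$ is at most the value of $P/\prod_it_i^{m_i}$ at any positive point. We use $t_i=m_i/(M\omega_i)$, so that $\sum_j\omega_jt_j=1$ and $\prod_it_i^{-m_i}=\Delta$. There the $i$-th factor of \eqref{eq: FO} is at most $(\widehat{t_i}+t_i)^{m_i}=1$. Hence $E\le\Delta$.

Now take finitely many nondegenerate critical tuples of a complex tensor. After unitary changes of coordinates, they lie in the chart $\vv_i=(1,\xx_i)$. Let $\tau(\xx)$ be the restriction of $T$ to this chart, and let $\overline\tau$ be obtained by conjugating its coefficients. The function $\log g_T$ is the restriction to $\zz=\overline\xx$ of
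\[
\log\tau(\xx)+\log\overline\tau(\zz)-\sum_i\omega_i\log(1+\xx_i\cdot\zz_i)\,,
\]
so our tuples give nondegenerate critical points of this holomorphic function. They are therefore isolated solutions of the $2M$ equations
\[
(1+\xx_i\cdot\zz_i)\nabla_i\tau(\xx)=\omega_i\tau(\xx)\,\zz_i\,,\qquad
(1+\xx_i\cdot\zz_i)\nabla_i\overline\tau(\zz)=\omega_i\overline\tau(\zz)\,\xx_i\qquad(i\in[k])\,.
\]
By the multihomogeneous B\'ezout theorem \cite{MS}, the number of isolated solutions is at most the coefficient of $\prod_i(t_is_i)^{m_i}$ in
\[
\prod_i\Big(s_i+\sum_j\omega_jt_j\Big)^{m_i}\Big(t_i+\sum_j\omega_js_j\Big)^{m_i}\,.
\]
Evaluating at $s_i=t_i=m_i/(M\omega_i)$ bounds this coefficient by $4^M\Delta^2$.
\end{proof}

\begin{Remark}
The maxima $L$ and $H$ are attained on open sets of tensors, and one may require the critical values to be pairwise distinct. Indeed, along a deformation of $T$, the derivative of $\log g_T$ at a moving critical tuple $\vv$ is $2\Re(\dot T(\vv)/T(\vv))$. These functionals of $\dot T$ differ for distinct points of $\PP$. So the local optima in Theorem \ref{thm: real} can be chosen so that at most one of them is global.
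\end{Remark}

For the lower bounds we replace $\PP$ with an affine space.

\begin{Definition}
Let $\cA_{\mm,\bomega}$ be the space of polynomials over $\FF$ in the blocks of variables $\xx_i=(x_{i,1},\ldots,x_{i,m_i})$, $i\in[k]$, which have degree at most $\omega_i$ in $\xx_i$. We call the elements of $\cA_{\mm,\one}$ {\em multi-affine}. For a polynomial $f$, define
\[
\Phi_f(\xx)\coloneqq\Re f(\xx)-\tfrac12|\xx|^2\,.
\]
As $f$ ranges over $\cA_{\mm,\bomega}$, let $L_0(\mm,\bomega)$ be the supremum of the number of nondegenerate local maxima of $\Phi_f$ for $\FF=\RR$. Let $H_0(\mm,\bomega)$ be the supremum of the number of its nondegenerate critical points for $\FF=\CC$.
\end{Definition}

\begin{Lemma}\label{lem: zoom}
We have $L\ge L_0(\mm,\bomega)\ge1$ and $H\ge H_0(\mm,\bomega)\ge1$.
\end{Lemma}

\begin{proof}
The choice $f=0$ shows that $L_0,H_0\ge1$. Given $f\in\cA_{\mm,\bomega}$ and $s>0$, there is a tensor $T_s$ whose value at $\vv_i=(1,s\xx_i/\sqrt{\omega_i})$ is $1+s^2f(\xx)$. In these coordinates,
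\[
\frac{\log g_{T_s}}{2s^2}=\frac{\log|1+s^2f(\xx)|}{s^2}-\sum_i\frac{\omega_i}{2s^2}\log\Big(1+\frac{s^2|\xx_i|^2}{\omega_i}\Big)\,.
\]
This tends to $\Phi_f$ in $C^2$ on compact sets as $s\to0$. Apply Lemma \ref{lem: perturbation}$(i)$.
\end{proof}

\section{A degeneration of Segre products}\label{sec: degeneration}

In this section we assume that $m_1\ge\cdots\ge m_k$.

\begin{Definition}[{\bf Vandermonde coordinates}]
For $j\in[k]$, let $\yy_j=(y_{j,1},\ldots,y_{j,m_j})$, where
\[
y_{j,a}\coloneqq\sum_{i\,:\,m_i\ge a}i^{\,j-1}x_{i,a}\,.
\]
For $0\le r<k$, define $W_r\coloneqq\{\yy_1=\cdots=\yy_r=0\}\subset\FF^M$.
\end{Definition}

Let $k_a$ be the number of indices $i$ with $m_i\ge a$. For fixed $a$, both $i$ and $j$ range over $[k_a]$, and the matrix $(i^{j-1})$ is invertible. Thus $\yy=(\yy_1,\ldots,\yy_k)$ is a system of linear coordinates, and $\dim(W_r)=m_{r+1}+\cdots+m_k$.

\begin{Lemma}\label{lem: interpolation}
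Every polynomial of degree at most $(r+1)\omega$ on $W_r$ is the restriction of an element of $\cA_{\mm,\omega\one}$.
\end{Lemma}

\begin{proof}
Let $S\subset[k]$ have at most $r$ elements. Suppose that $\xx\in W_r$ and $\xx_i=0$ for all $i\notin S$. For fixed $a$, there are at most $\min\{r,k_a\}$ remaining unknowns $x_{i,a}$, and they satisfy the first $\min\{r,k_a\}$ Vandermonde equations. Hence $\xx=0$. In other words, the variables of the blocks outside $S$ span the linear forms on $W_r$.

We show by induction on $D\le(r+1)\omega$ that the monomials of degree $D$ in $\cA_{\mm,\omega\one}$ span the forms of degree $D$ on $W_r$. The case $D=0$ is clear. Let $u\in\cA_{\mm,\omega\one}$ be a monomial of degree $D-1<(r+1)\omega$. The set $S$ of blocks in which $u$ has degree $\omega$ has at most $r$ elements. We may write any linear form on $W_r$ in the variables outside $S$, and then its product with $u$ lies in $\cA_{\mm,\omega\one}$.
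\end{proof}

Let $\cB$ be the sum, over $j\in[k]$, of the spaces of polynomials of degree at most $j$ in $\yy_j,\ldots,\yy_k$. Fix weights $w_1>\cdots>w_k>0$ with $w_{j-1}>jw_j$ for $j\ge2$. For a function $f$ and $s>0$, put
\[
f^{(s)}(\yy)\coloneqq f(s^{w_1}\yy_1,\ldots,s^{w_k}\yy_k)\,.
\]

\begin{Theorem}\label{thm: degeneration}
For every $p\in\cB$ there are multi-affine polynomials $f_s\in\cA_{\mm,\one}$ such that $f_s^{(s)}\to p$ coefficientwise as $s\to0$.
\end{Theorem}

\begin{proof}
By linearity, let $p$ be a monomial of degree at most $j$ in $\yy_j,\ldots,\yy_k$. Its weight $w$ is at most $jw_j$. By Lemma \ref{lem: interpolation} with $r=j-1$, there is $f\in\cA_{\mm,\one}$ such that $f-p$ vanishes on $W_{j-1}$. If $j=1$, then $f=p$. Otherwise every monomial of $f-p$, written in the coordinates $\yy$, contains a variable from $\yy_1,\ldots,\yy_{j-1}$, and so has weight at least $w_{j-1}>w$. In both cases $f_s=s^{-w}f$ has the required property.
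\end{proof}

\begin{Example}
For $\mm=(1,1)$ we have $y_1=x_1+x_2$ and $y_2=x_1+2x_2$. Then $-x_1x_2=y_2^2-3y_1y_2+2y_1^2$ degenerates to $y_2^2$. For $\mm=\one$ and any $k$, the space $\cB$ contains $1,y_1,y_2^2,\ldots,y_k^k$. The exponents of these monomials span a simplex of normalized volume $k!$, which is the full degree of the Segre variety.
\end{Example}

\section{Local optima of real tensors}\label{sec: real}

In this section $\FF=\RR$ and $m_1\ge\cdots\ge m_k$. We first reduce to the case $\bomega=\one$.

\begin{Lemma}\label{lem: covering}
We have $L_0(\mm,\bomega)\ge L_0(\mm,\one)\prod_i(\omega_i/3)^{m_i}$.
\end{Lemma}

\begin{proof}
Choose $f\in\cA_{\mm,\one}$ attaining $L_0(\mm,\one)$, and $R$ such that the nondegenerate local maxima of $\Phi_f$ lie in $(-R,R)^M$. Let $c_i=\max\{1,\lfloor\omega_i/2\rfloor\}\ge\omega_i/3$. Define the rescaled Chebyshev polynomial $\phi_i$ by $\phi_i(R\cos\theta)=R\cos(c_i\theta)$. Let $\phi\colon\RR^M\to\RR^M$ act by $\phi_i$ on each coordinate of $\xx_i$. Every point of $(-R,R)^M$ has $\prod_ic_i^{m_i}$ preimages, and $\phi$ is a local diffeomorphism at each of them. Since $\phi_i$ is the identity when $c_i=1$, we have $\Phi_f\circ\phi=\Phi_{\tilde f}$, where
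\[
\tilde f=f\circ\phi+\frac12\sum_{i\,:\,c_i\ge2}\ \sum_{a=1}^{m_i}\big(x_{i,a}^2-\phi_i(x_{i,a})^2\big)\in\cA_{\mm,\bomega}\,.\qedhere
\]
\end{proof}

To treat factors of very different dimensions, we apply \S\ref{sec: degeneration} to several sets of blocks separately. Let $[k]=\bigsqcup_JI_J$ be a partition. Renumbering the blocks of $I_J$ as $1,2,\ldots$, we get Vandermonde coordinates $\yy^J_1,\yy^J_2,\ldots$ and a space $\cB_J$ for each $J$.

\begin{Proposition}\label{prop: transfer}
Let $p$ be a linear combination of products $\prod_Jp_J$ with $p_J\in\cB_J$. Suppose that $p$ does not involve the variables $\yy_1^J$, and that it has $\nu$ nondegenerate local maxima as a function of the other variables. Then $L_0(\mm,\one)\ge\nu$.
\end{Proposition}

\begin{proof}
Use the weights $w_j=(k+1)^{k-j}$ for every $J$. A product of multi-affine polynomials in disjoint sets of blocks is multi-affine. So Theorem \ref{thm: degeneration} gives $f_s\in\cA_{\mm,\one}$ with $f_s^{(s)}\to p$. Since $y_{1,a}^J$ is the sum of the variables $x_{i,a}$ with $i\in I_J$, the quadratic form
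\[
q\coloneqq\tfrac12|\xx|^2-\tfrac12\sum_J|\yy_1^J|^2
\]
is multi-affine. For $f=q+s^{2w_1}f_s$ we obtain
\[
s^{-2w_1}\Phi_f^{(s)}=-\tfrac12\sum_J|\yy_1^J|^2+f_s^{(s)}\ \longrightarrow\ -\tfrac12\sum_J|\yy_1^J|^2+p\,.
\]
The limit has $\nu$ nondegenerate local maxima, and Lemma \ref{lem: perturbation}$(i)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: real}]
The upper bound is in Proposition \ref{prop: upper}. The last assertion follows from Lemma \ref{lem: zoom} and Proposition \ref{prop: transfer}, applied to the trivial partition and to
\[
p=-\sum_{j=2}^k\sum_{a=1}^{m_j}\ \prod_{b=1}^{\lfloor j/2\rfloor}(y_{j,a}-b)^2\,.
\]
For the remaining inequality we prove the stronger bound
\begin{equation}\label{eq: L Delta}
L\ge6000^{-M}\Delta\,.
\end{equation}
By Lemmas \ref{lem: zoom} and \ref{lem: covering}, it suffices to show that $L_0(\mm,\one)\ge2000^{-M}\Delta_1$, where $\Delta_1\coloneqq\prod_i(M/m_i)^{m_i}$.

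For $0\le J\le\log_2k$, let $I_J=\{i\in[k]\mid2^J\le i<2^{J+1}\}$ and $\mu_J=m_{2^J}$. Since the $m_i$ are nonincreasing, we have $2^{J-1}\mu_J\le\sum_{2^{J-1}<i\le2^J}m_i$ for $J\ge1$, and hence
\begin{equation}\label{eq: condensation}
\mu_J\le2^{-J}M\,,\qquad\sum_J2^J\mu_J\le2M\,.
\end{equation}
For $1\le h\le J$, let $Y_{J,h}$ be the set of coordinates of the vectors $\yy_j^J$ with $2^{J-h}<j\le2^{J-h+1}$. These sets partition the coordinates outside the $\yy_1^J$. Put $M_{J,h}=|Y_{J,h}|$ and $M_h=\sum_JM_{J,h}$, and disregard all indices for which these numbers vanish. By \eqref{eq: condensation},
\begin{equation}\label{eq: levels}
M_{J,h}\le2^{J-h}\mu_J\,,\qquad M_h\le2^{1-h}M\,.
\end{equation}

\smallskip
\noindent{\bf Claim 1:} We have $L_0(\mm,\one)\ge\nu\coloneqq\prod_{J,h}\big(M_h/(2e\mu_J)\big)^{M_{J,h}}$.

Let $c_{J,h}=\lceil2^{J-h-1}\rceil$. Since $2c_{J,h}\le2^{J-h}+1$, all polynomials of degree at most $2c_{J,h}$ in $Y_{J,h}$ belong to $\cB_J$. For each $h$ we choose $M_h$ polynomials $F_{h,1},\ldots,F_{h,M_h}$. Each is a product of general real affine forms, with $c_{J,h}$ factors in the variables $Y_{J,h}$ for every $J$. Then $p=-\sum_{h,\alpha}F_{h,\alpha}^2$ has the form required in Proposition \ref{prop: transfer}.

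Fix $h$. At a common zero of the $F_{h,\alpha}$, at least one factor of each vanishes. By generality, at most $M_{J,h}$ factors in the variables $Y_{J,h}$ vanish at any point. So exactly one factor of each $F_{h,\alpha}$ vanishes, and exactly $M_{J,h}$ of these belong to $Y_{J,h}$. Conversely, each such choice of factors gives one real common zero, where the Jacobian is invertible. The number of common zeros is therefore
\[
\frac{M_h!}{\prod_JM_{J,h}!}\prod_Jc_{J,h}^{M_{J,h}}\ \ge\ \prod_J\Big(\frac{M_h\,c_{J,h}}{e\,M_{J,h}}\Big)^{M_{J,h}}\ \ge\ \prod_J\Big(\frac{M_h}{2e\mu_J}\Big)^{M_{J,h}}\,,
\]
by $(a/e)^a\le a!\le a^a$ and \eqref{eq: levels}. Different values of $h$ use disjoint variables. Hence $p$ has at least $\nu$ zeros, all of which are nondegenerate local maxima.

\smallskip
\noindent{\bf Claim 2:} We have $\log(\Delta_1/\nu)\le7.5\,M$.

Since $\sum_{i\in I_J}m_i=\mu_J+\sum_hM_{J,h}$, we find
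\[
\log\frac{\Delta_1}{\nu}\le\sum_J\mu_J\log\frac M{\mu_J}+\sum_hM_h\log\frac M{M_h}+\sum_J\sum_{i\in I_J}m_i\log\frac{\mu_J}{m_i}+M\log(2e)\,.
\]
We use the inequalities $u\log(1/u)\le\frac1e$ and $u\log(1/u)\le\frac2e\sqrt u$, valid for $u>0$. By \eqref{eq: condensation} and \eqref{eq: levels}, each of the first two sums is at most $\frac2eM\sum_{J\ge0}2^{-J/2}<2.52\,M$. The third is at most $\frac1e\sum_J2^J\mu_J<0.74\,M$. Finally $\log(2e)<1.7$, which proves the claim.

As $e^{7.5}<2000$, the two claims give \eqref{eq: L Delta}.
\end{proof}

\section{Critical tuples of complex tensors}\label{sec: complex}

In this section $\FF=\CC$. The square in Theorem \ref{thm: complex} originates in the next lemma, in which two degrees multiply although there is only one complex variable. As in Wilmshurst's example \cite{Wil}, the points come from many lines through the origin, along each of which a power of $t-t_0$ oscillates.

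\begin{Lemma}\label{lem: one variable}
Let $1\le a_1<\cdots<a_l=a$ and $b\ge2a$ be integers. There is $p\in\CC[t]$ of degree at most $b$ such that
\[
\Re p(t)-\frac12\sum_{v=1}^l|t|^{2a_v}
\]
has at least $a(b-1)$ nondegenerate critical points.
\end{Lemma}

\begin{proof}
Let $Z=\{t\ne0\mid t^a\in\RR\}$, a union of $a$ real lines with the origin removed. The function
\[
\Psi_0(t)\coloneqq\tfrac12\Re t^{2a}-\tfrac12|t|^{2a}=-(\Im t^a)^2
\]
is critical along $Z$, with nondegenerate normal Hessian. Take $t_0$ on none of the lines, and set $\Psi_1(t)=\Re\big(c(t-t_0)^b\big)$. On one of the lines, parametrized by $t=\zeta u$ with $u\in\RR$, the derivative of $\Psi_1$ is
\[
b\,\Re\big(c\,\zeta\,(\zeta u-t_0)^{b-1}\big)\,.
\]
The argument of $\zeta u-t_0$ has nowhere vanishing derivative and sweeps an open interval of length $\pi$. So the argument of the expression in parentheses sweeps an open interval of length $(b-1)\pi$. For all $c$ outside finitely many real lines, its real part has $b-1$ simple zeros, none at $u=0$. Thus $\Psi_1|_Z$ has $a(b-1)$ nondegenerate critical points. By Lemma \ref{lem: perturbation}$(ii)$, the function $\Re p_0-\frac12|t|^{2a}$ has at least as many, where $p_0=\frac12t^{2a}+\varepsilon c(t-t_0)^b$ and $\varepsilon>0$ is small.

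Put $p(t)=R^{2a}p_0(t/R)$. The function in the statement, evaluated at $Rt$ and divided by $R^{2a}$, tends to $\Re p_0-\frac12|t|^{2a}$ as $R\to\infty$. We conclude by Lemma \ref{lem: perturbation}$(i)$.
\end{proof}

On a monomial curve, Kronecker's substitution makes both degrees in Lemma \ref{lem: one variable} exponentially large in the number of variables.

\begin{Proposition}\label{prop: curve}
Let $b_1,\ldots,b_l\ge2$ be integers with product $B$. Give the variable $z_v$ the weight $1/b_v$. There is $f\in\CC[z_1,\ldots,z_l]$ of weighted degree at most $\max\{l,2\}$ such that $\Phi_f$ has at least $B^2/b_l$ nondegenerate critical points.
\end{Proposition}

\begin{proof}
Let $a_v=b_1\cdots b_{v-1}$, so that $a_1=1$. Consider the smooth curve $Z=\{(t^{a_1},\ldots,t^{a_l})\mid t\in\CC\}$ and the polynomial
\[
f_0\coloneqq\sum_{v=1}^{l-1}\big(z_{v+1}-z_v^{b_v}\big)^2\,,
\]
of weighted degree at most $2$. The functions $z_1$ and $z_{v+1}-z_v^{b_v}$ are coordinates on $\CC^l$. Hence $\Re f_0$ is critical along $Z$, with nondegenerate normal Hessian.

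Every integer $0\le j<B$ can be written as $\sum_v\beta_va_v$ with $0\le\beta_v<b_v$. So $t^j$ is the restriction to $Z$ of a monomial of weight less than $l$. Moreover, $t^B$ and $t^{B+1}$ are the restrictions of $z_l^{b_l}$ and $z_1z_l^{b_l}$, of weight less than $2$. Take $p$ from Lemma \ref{lem: one variable} with $a=B/b_l$ and $b=B+1$, and extend it in this way to a polynomial $f_1$. Then $\Phi_{f_1}|_Z$ is the function of that lemma, with at least $B^2/b_l$ nondegenerate critical points. For $f=\varepsilon^{-1}f_0+f_1$ we have $\varepsilon\Phi_f=\Re f_0+\varepsilon\Phi_{f_1}$, and Lemma \ref{lem: perturbation}$(ii)$ applies.
\end{proof}

\begin{Proposition}\label{prop: high degree}
Consider blocks of $N_J$ variables with degree bounds $D_J\le d$, and let $N=\sum_JN_J$. For every integer $\ell\ge2$,
\[
H_0(\mathbf N,\mathbf D)\ge d^{-\lceil N/\ell\rceil}\prod_J\Big(\frac{D_J}{2\ell}\Big)^{2N_J}\,.
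\]
\end{Proposition}

\begin{proof}
To each variable $z_v$ of the block $J$ attach $b_v=\lfloor D_J/\ell\rfloor$. Divide the variables with $b_v\ge2$ into at most $\lceil N/\ell\rceil$ groups of at most $\ell$ elements. Let $f$ be the sum of the polynomials given by Proposition \ref{prop: curve} for these groups. Its monomials have weight at most $\ell$, so $f\in\cA_{\mathbf N,\mathbf D}$.

The function $\Phi_f$ is a sum of functions of disjoint sets of variables, so the numbers of nondegenerate critical points multiply. Each group contributes at least $d^{-1}\prod_vb_v^2$, where $b_v\ge D_J/(2\ell)$. Each unused variable contributes $1$, and for it $D_J/(2\ell)<1$.
\end{proof}

It remains to produce blocks of high degree from many blocks of low degree. By Lemma \ref{lem: interpolation}, we must confine the critical points to a subspace $W_r$. We do so with a quadratic form for which every block is isotropic.

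\begin{Proposition}\label{prop: restriction}
Let $[k]=\bigsqcup_JI_J$, with $k_J=|I_J|$ and $\omega_J=\min_{i\in I_J}\omega_i$. For each $J$, choose an integer $r_J$ such that $r_J=0$ or $3\le r_J<k_J$. Let $N_J$ be the sum of the numbers $m_i$, $i\in I_J$, with the $r_J$ largest omitted, and let $D_J=(r_J+1)\omega_J$. Then
\[
H_0(\mm,\bomega)\ge H_0(\mathbf N,\mathbf D)\,.
\]
\end{Proposition}

\begin{proof}
The number $H_0(\mm,\bomega)$ is nondecreasing in each $m_i$, because a variable on which $f$ does not depend only adds a nondegenerate quadratic term to $\Phi_f$. So, if $r_J>0$, we may lower the $r_J$ largest dimensions in $I_J$ to the smallest among them. This does not change $N_J$.

Fix $J$ with $r=r_J\ge3$, and take Vandermonde coordinates for the blocks of $I_J$. The vectors $\yy_1,\ldots,\yy_r$ now have equal length. Define
\[
Q_J\coloneqq\sum_{j=1}^rc_j\,\yy_j\cdot\yy_{r+1-j}\,,\qquad c_1=c_r=1-\frac r2\,,\quad c_2=\cdots=c_{r-1}=1\,.
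\]
As $c_j=c_{r+1-j}\ne0$, this is a nondegenerate quadratic form in $\yy_1,\ldots,\yy_r$. It only involves products $x_{i,a}x_{i',a}$, and the coefficient of $x_{i,a}^2$ is $i^{\,r-1}\sum_jc_j=0$. Thus $Q_J$ is multi-affine. Let $Z_J$ be its kernel $W_r$. If $r_J=0$, let $Q_J=0$ and $Z_J=W_0$. In both cases $\dim(Z_J)=N_J$.

The function $\Re\sum_JQ_J$ is critical along $Z=\prod_JZ_J$, with nondegenerate normal Hessian. Choose orthonormal coordinates on each $Z_J$, and in these coordinates a polynomial in $\cA_{\mathbf N,\mathbf D}$ attaining $H_0(\mathbf N,\mathbf D)$. By Lemma \ref{lem: interpolation}, applied to each $J$, it is the restriction to $Z$ of some $f_1\in\cA_{\mm,\bomega}$. Then $\Phi_{f_1}|_Z$ has $H_0(\mathbf N,\mathbf D)$ nondegenerate critical points. Lemma \ref{lem: perturbation}$(ii)$ gives the result, with $f=\varepsilon^{-1}\sum_JQ_J+f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: complex}]
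By \eqref{eq: L Delta} and Proposition \ref{prop: upper}, we have $\Delta\le6000^ME$ and $H\le4^M\Delta^2$. This gives the upper bound.

For the lower bound, partition $[k]$ into classes $I_J$ according to the pair of integers $J=(\alpha,\beta)$ defined by
\[
2^{-\alpha-1}<\frac{m_i}M\le2^{-\alpha}\,,\qquad2^\beta\le\omega_i<2^{\beta+1}\,.
\]
Let $M_J=\sum_{i\in I_J}m_i$. For $i\in I_J$ we have $M_J/(2k_J)\le m_i\le2M_J/k_J$ and $\omega_i\le2\omega_J$. Hence
\begin{equation}\label{eq: Delta classes}
\Delta\le(4e^\eta)^M\prod_J(k_J\omega_J)^{M_J}\,,\qquad\eta\coloneqq\sum_J\frac{M_J}M\log\frac M{M_J}\,.
\end{equation}

\smallskip
\noindent{\bf Claim 1:} We have $e^\eta\le19\lambda^2$.

There are at most $k\le M$ classes, so $e^\eta\le M$. This settles the case $\lambda=M$. Suppose that $\lambda=\log_2d$. There are at most $R=(2\lambda+1)(\lambda+1)\le6\lambda^2$ classes with $\alpha\le2\lambda$. If the ratios $M_J/M$ of these classes add up to $u$, then by concavity they contribute at most $u\log(R/u)\le\log R+\frac1e$ to $\eta$. Every block in the other classes has $m_i/M<d^{-2}$, and contributes at most $\frac{m_i}M\log\frac M{m_i}\le\frac2{ed}$. There are at most $k\le d$ such blocks. Thus $e^\eta\le6e^{3/e}\lambda^2\le19\lambda^2$.

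\smallskip
Now let $\ell=\lceil\lambda\rceil+1$, so that $2\le\ell\le3\lambda$. Put $r_J=\lfloor k_J/\ell\rfloor$ if this is at least $3$, and $r_J=0$ otherwise. In the notation of Proposition \ref{prop: restriction}, with $N=\sum_JN_J$,
\[
\frac{k_J\omega_J}{3\ell}\le D_J\le k_J\omega_J\le d\,,\qquad M-N\le\sum_Jr_J\frac{2M_J}{k_J}\le\frac{2M}\ell\,.
\]

\smallskip
\noindent{\bf Claim 2:} We have $d^{M-N}\le4^M$ and $d^{\lceil N/\ell\rceil}\le2^Md$.

If $\lambda=\log_2d$, this follows from $d^{1/\ell}\le2$. If $\lambda=M$, then $\ell>M\ge k$. In that case all $r_J$ vanish, $N=M$ and $\lceil N/\ell\rceil=1$.

\smallskip
By Lemma \ref{lem: zoom}, Propositions \ref{prop: high degree} and \ref{prop: restriction}, and Claim 2,
\[
H\ge\frac1{2^Md}\prod_J\Big(\frac{k_J\omega_J}{6\ell^2}\Big)^{2N_J}\ge\frac1{32^M(6\ell^2)^{2M}d}\prod_J(k_J\omega_J)^{2M_J}\,.
\]
Together with \eqref{eq: Delta classes} and Claim 1, this yields
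\[
H\ge\frac{\Delta^2}{d\,\big(\sqrt{32}\cdot54\lambda^2\cdot76\lambda^2\big)^{2M}}\ge\frac{\Delta^2}{d\,(13\lambda)^{8M}}\,.
\]
Since $\Delta\ge E$, the proof is complete.
\end{proof}

\section{Asymptotics}\label{sec: asymptotics}

The three subsections prove the three parts of Theorem \ref{thm: asymptotics}.

\subsection{The hypercubical format}
Here $M=k(n-1)$ and $d=k\omega$, so $\Delta=d^M$. By Proposition \ref{prop: upper} and \eqref{eq: L Delta}, both $\log L$ and $\log E$ equal $M\log d+O(M)$. By Theorem \ref{thm: complex}, $\log H=2\log E+O(\log d+M\log\log d)$. Therefore, for large $d$,
\[
\frac{\log L}{\log E}=1+O\Big(\frac1{\log d}\Big)\,,\qquad
\frac{\log H}{\log E}=2+O\Big(\frac1M+\frac{\log\log d}{\log d}\Big)\,,
\]
with absolute implied constants.

\subsection{The binary format}
Here $M=d=k$, and \eqref{eq: FO} is $(t_1+\cdots+t_k)^k$, so $E=k!$. The estimate for $H$ is a case of Theorem \ref{thm: complex}. The last assertion of Theorem \ref{thm: real} gives
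\begin{equation}\label{eq: nu}
L\ge\nu_k\coloneqq\prod_{j=2}^k\Big\lfloor\frac j2\Big\rfloor=\Big\lfloor\frac k2\Big\rfloor!\,\Big\lfloor\frac{k-1}2\Big\rfloor!=\frac{(k-1)!}{\binom{k-1}{\lfloor k/2\rfloor}}\ge\frac{(k-1)!}{2^{k-1}}\,.
\end{equation}

\begin{Remark}
By \cite[Example 1.2]{DH}, the expected number of critical tuples of a real Gaussian binary tensor is $(\pi/2)^{k/2}\,\mathbb E|\det C|$, where $C$ is a $k\times k$ random matrix each of whose rows is a standard Gaussian vector. The inequalities of Hadamard and H\"older give $\mathbb E|\det C|\le(2k)^{k/2}$, which is the estimate quoted in the introduction. Up to a factor $e^{O(k)}$, the largest number of local optima is thus at least the square of the average number of all critical tuples.
\end{Remark}

\subsection{Symmetric tensors}
Here $k=1$, $M=n-1\ge2$ and $\Delta=d^M$, so Proposition \ref{prop: upper} gives $H\le(2d)^{2M}$. Let $b=\lfloor d/M\rfloor$. If $b\le1$, the lower bound holds because $H\ge1$. Otherwise, apply Proposition \ref{prop: curve} with $l=M$ and $b_1=\cdots=b_M=b$. The resulting polynomial has degree at most $Mb\le d$, so $H\ge b^{2M-1}$ by Lemma \ref{lem: zoom}.

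\section{Local optima of complex tensors}\label{sec: complex optima}

The critical tuples obtained from Proposition \ref{prop: curve} with $l\ge2$ are saddle points, because $\Re f_0$ has indefinite normal Hessian. Theorem \ref{thm: degeneration} also produces many local optima over $\CC$. Let $\nu_k$ be as in \eqref{eq: nu}.

\begin{Proposition}\label{prop: complex optima}
For $k\ge2$, each of the formats $2^{\times2k}$ and $2^{\times k}\times2^k$ contains a complex tensor with at least $\nu_k^2$ nondegenerate local optima. As $k\to\infty$, this number is at least $E^{1-o(1)}$ in the first format and at least $E^{2-o(1)}$ in the second.
\end{Proposition}

\begin{proof}
Take Vandermonde coordinates on $\CC^k$ for $\mm=\one$, and let
\[
p=-|y_1|^2-\sum_{j=2}^k\Big(\prod_{b=1}^{\lfloor j/2\rfloor}(\Re y_j-b)^2+\prod_{b=1}^{\lfloor j/2\rfloor}(\Im y_j-b)^2\Big)\,.
\]
Its $\nu_k^2$ zeros are nondegenerate local maxima. It is a linear combination of products $p_1\overline{p_2}$ with $p_1,p_2\in\cB$. Applying Theorem \ref{thm: degeneration} to each factor and taking real parts, we get Hermitian forms $P_s$ in the $2^k$ squarefree monomials of $\xx$ such that $P_s^{(s)}\to p$. Let $\rho=\prod_i(1+|x_i|^2)$, so that $\rho^{(s)}\to1$. For a small fixed $s$, both $P_s$ and $P_s/\rho$ have at least $\nu_k^2$ nondegenerate local maxima.

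For the first format, write $P_s(\xx)=f_1(\xx,\overline\xx)$ with $f_1$ multi-affine in $2k$ variables. For $f=\xx\cdot\zz+\varepsilon f_1(\xx,\zz)$ we have $\Phi_f=-\frac12|\zz-\overline\xx|^2+\varepsilon\Re f_1$. Lemmas \ref{lem: perturbation}$(ii)$ and \ref{lem: zoom}, whose constructions keep track of the index, give the tensor. Here $E=(2k)!$.

For the second format, note that $\rho$ is the standard Hermitian form in the squarefree monomials. For large $c$ we may therefore write $P_s+c\rho=\sum_{a=1}^{2^k}|A_a|^2>0$, with multi-affine $A_a$. Let $T$ be the homogenization of $\sum_au_aA_a(\xx)$. For fixed $\xx$, the function $g_T$ has a nondegenerate maximum in $[u]$, of value $P_s/\rho+c$. So each nondegenerate local maximum of $P_s/\rho$ gives a nondegenerate local optimum of $T$. In the last factor of \eqref{eq: FO}, only the powers $(t_1+\cdots+t_k)^j$ with $j\le k$ contribute. Hence $E$ is the same as for the format $2^{\times k}\times(k+1)$, and $E\le(4k)^k$ by Proposition \ref{prop: upper}.

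Both asymptotic statements now follow from $\log\nu_k^2=2k\log k+O(k)$.
\end{proof}

\begin{Question}
By Propositions \ref{prop: upper} and \ref{prop: complex optima}, the largest number of nondegenerate local optima of a complex binary tensor of even order $k$ lies between $(k!)^{1-o(1)}$ and $(k!)^{2+o(1)}$. What is the correct exponent?
\end{Question}

\begin{Question}
For complex symmetric tensors with $n$ fixed, is $H=O(d^{2n-3})$? This holds for $n=2$ by \cite{KN}, and would be sharp by Theorem \ref{thm: asymptotics}$(iii)$. For real binary tensors, is $L\ge k!\,e^{-o(k)}$?
\end{Question}

\begin{thebibliography}{DHOST}

\bibitem[ASS17]{ASS} H.~Abo, A.~Seigal, and B.~Sturmfels. Eigenconfigurations of tensors. In {\em Algebraic and geometric methods in discrete mathematics}, Contemp. Math. 685, Amer. Math. Soc., 2017.

\bibitem[DM24]{DM} S.~Dartois and B.~McKenna. Injective norm of real and complex random tensors I: from spin glasses to geometric entanglement. arXiv:2404.03627.

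\bibitem[DSZ04]{DSZ} M.~R. Douglas, B.~Shiffman, and S.~Zelditch. Critical points and supersymmetric vacua I. {\em Comm. Math. Phys.} 252, 2004.

\bibitem[DH16]{DH} J.~Draisma and E.~Horobe\c{t}. The average number of critical rank-one approximations to a tensor. {\em Linear Multilinear Algebra} 64, 2016. arXiv:1408.3507.

\bibitem[DHO$^+$16]{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, and R.~R. Thomas. The Euclidean distance degree of an algebraic variety. {\em Found. Comput. Math.} 16:99--149, 2016.

\bibitem[EZ16]{EZ} S.~B. Ekhad and D.~Zeilberger. On the number of singular vector tuples of hyper-cubical tensors. Preprint, 2016.

\bibitem[FO14]{FO} S.~Friedland and G.~Ottaviani. The number of singular vector tuples and uniqueness of best rank-one approximation of tensors. {\em Found. Comput. Math.} 14:1209--1242, 2014.

\bibitem[FL25]{FL} M.~Fulger and V.~Lozovanu. Infinitesimal Newton--Okounkov bodies on products of curves. arXiv:2503.04535.

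\bibitem[Fur25]{Fur} D.~Furch\`i. The Hermitian distance degree of an algebraic variety. Preprint, 2025.

\bibitem[GHM13]{GHM} A.~V. Geramita, B.~Harbourne, and J.~Migliore. Star configurations in $\PP^n$. {\em J. Algebra} 376, 2013.

\bibitem[Ken26]{Ken} N.~Ken. Hermitian distance degree of unitary-invariant matrix varieties. arXiv:2602.10737.

\bibitem[KN06]{KN} D.~Khavinson and G.~Neumann. On the number of zeros of certain rational harmonic functions. {\em Proc. Amer. Math. Soc.} 134, 2006.

\bibitem[Koz18]{Koz} Kh.~Kozhasov. On fully real eigenconfigurations of tensors. {\em SIAM J. Appl. Algebra Geom.} 2, 2018.

\bibitem[Lim05]{Lim} L.-H. Lim. Singular values and eigenvalues of tensors: a variational approach. In {\em Proc. IEEE CAMSAP}, 2005.

\bibitem[MM97]{MM} R.~D. McKelvey and A.~McLennan. The maximal number of regular totally mixed Nash equilibria. {\em J. Econom. Theory} 72, 1997.

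\bibitem[MS87]{MS} A.~Morgan and A.~Sommese. A homotopy for solving general polynomial systems that respects $m$-homogeneous structures. {\em Appl. Math. Comput.} 24, 1987.

\bibitem[NQB14]{NQB} G.~Ni, L.~Qi, and M.~Bai. Geometric measure of entanglement and U-eigenvalues of tensors. {\em SIAM J. Matrix Anal. Appl.} 35:73--87, 2014.

\bibitem[Pan17]{Pan} J.~Pantone. The asymptotic number of simple singular vector tuples of a cubical tensor. {\em Online J. Anal. Comb.} 12, 2017.

\bibitem[SSV23]{SSV} Z.~Shahidi, L.~Sodomaco, and E.~Ventura. Degrees of Kalman varieties of tensors. {\em J. Symbolic Comput.} 114, 2023.

\bibitem[WG03]{WG} T.-C. Wei and P.~M. Goldbart. Geometric measure of entanglement and applications to bipartite and multipartite quantum states. {\em Phys. Rev. A} 68:042307, 2003.

\bibitem[Wil98]{Wil} A.~S. Wilmshurst. The valence of harmonic polynomials. {\em Proc. Amer. Math. Soc.} 126, 1998.

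\end{thebibliography}
\end{document}
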